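# Multiplicative automatic sequences: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klurman and Kurlberg, and independently Li, proved that a completely multiplicative automatic sequence either vanishes at all large primes or agrees with a Dirichlet character on the integers coprime to its modulus. The known proofs rely on deep theorems about correlations of multiplicative functions. We give a self-contained proof of about one page, using only the pigeonhole principle and the density of an irrational rotation. A further page removes the assumption of complete multiplicativity and gives an elementary proof of the Bell–Bruin–Coons conjecture.

## 1. Introduction

Let $q\ge 2$ and $\mathbb N=\{1,2,\dots\}$. Given $f:\mathbb N\to\mathbb C$, put $f(0)=0$. The function $f$ is *$q$-automatic* if its kernel

$$\mathcal K=\bigl\{\,(f(q^in+r))_{n\ge0}\ :\ i\ge 0,\ 0\le r<q^i\,\bigr\}$$

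is finite. Neither the value chosen for $f(0)$ nor the inclusion of $i=0$ affects this condition.

**Theorem 1** (Klurman–Kurlberg [KK1], Li [L]). *Let $f:\mathbb N\to\mathbb C$ be completely multiplicative and $q$-automatic. Then either $f(p)=0$ for every prime $p\nmid q$, or there are an integer $Q\geq 1$ and a Dirichlet character $\chi$ modulo $Q$ such that $f(n)=\chi(n)$ whenever $(n,Q)=1$.*

This contains the main theorem of [KK1], whose first alternative is that $f(p)=0$ for all sufficiently large $p$. In [KK1] the integer $Q$ is called the conductor. It has to be read as a modulus, as the $2$-automatic example $(-1)^{v_2(n)}$ shows.

### Previous work

Schlage-Puchta [SP] showed that a non-vanishing completely multiplicative automatic sequence is almost periodic. Bell, Bruin and Coons [BBC] conjectured that every multiplicative automatic sequence agrees on the primes with an eventually periodic sequence. Allouche and Goldmakher [AG] raised a related question in the completely multiplicative case.

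The earlier proofs of Theorem 1 treat two cases separately: the *dense* case, where $f$ vanishes at finitely many primes, and the *sparse* case, where it vanishes at infinitely many.

- Klurman and Kurlberg [KK1] deduce the dense case from a theorem of Elliott and Kish [EK], whose proof uses Tao's theorem on logarithmically averaged correlations [T]. For the sparse case they use Heath-Brown's work on Artin's primitive root conjecture [HB].
- Li [L], who obtains a more precise classification, has a short elementary argument for the sparse case. His dense case uses, among other results, a theorem of Frantzikinakis and Host [FH] on the block complexity of multiplicative functions.
- Klurman and Kurlberg [KK2] and Konieczny [K] proved the full Bell–Bruin–Coons conjecture. They treat the sparse case combinatorially and again appeal to [EK] in the dense case. Correlation formulas are mentioned in [KK2] as an alternative.

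The complete classification by Konieczny, Lemańczyk and Müllner [KLM] takes the theorem of [K] as input. Its authors mention that an ergodic proof of the conjecture is possible, but do not give one. The recent extension to Mahler series by Bell and Smertnig [BS] in turn uses [KLM].

Thus the simplest earlier route to Theorem 1 that I know combines Li's sparse case with the dense case of [KK1]. It rests on [EK], and hence on [T].

### What is new

The theorems in this note are known, and the contribution is their proof. The proof of Theorem 1 uses no analytic number theory, sieve methods, ergodic theory or structure theory of automata. It does not separate the dense and sparse cases, and it gives an explicit $Q$ depending only on $q$ and $|\mathcal K|$. Beyond the pigeonhole principle and congruences, it uses one textbook fact:

> **(D)** If $\theta$ is irrational and $\alpha$ is real, then $\alpha+j\theta$ lies, modulo $1$, in any given nonempty open interval for infinitely many $j\in\mathbb N$.

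The main new idea is to let multiplication by an integer act on the finite set $\mathcal K$, just as appending digits does (Step 3). Comparing the two actions shows directly that, for a fixed $M$, we have $f(Mm+1)=1$ whenever $f(m)\neq0$ (Step 4).

Some ingredients are borrowed. Pumping with a factorial exponent is standard and appears in [SP, L, K]. The insertion of zeros in Step 1 is used in [KK1, KK2]. Li applies (D) to the leading digits of powers in his sparse case.

Section 2 is the complete proof of Theorem 1. Section 3 is a supplement on general multiplicative functions.

## 2. Proof of Theorem 1

Let $S=\{n\in\mathbb N: f(n)\ne0\}$. This set is closed under taking products and divisors. We assume that $S$ contains a prime $t\nmid q$ and construct $\chi$. In particular, $f(1)=1$.

Put $e=|\mathcal K|!$ and $k=q^e$. Then

$$T^{2e}=T^e\qquad\text{for every map }T:\mathcal K\to\mathcal K, \tag{1}$$

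because every orbit of $T$ enters a cycle within $e$ steps, and the length of that cycle divides $e$. We apply (1) three times. Note that if $g\in\mathcal K$ and $0\le r<q^i$, then the sequence $n\mapsto g(q^in+r)$ also belongs to $\mathcal K$.

**Step 1: inserting zeros.** Apply (1) to $(Tg)(n)=g(qn)$. This gives $g(k^2n)=g(kn)$ for all $g\in\mathcal K$ and $n\ge0$, so $g(k^jn)$ is independent of $j\ge1$. Given $r\in\mathbb N$, take $g(n)=f(k^in+r)$, with $i$ least such that $k^i>r$. We obtain a sequence $F_r\in\mathcal K$ such that

$$F_r(n)=f(k^jn+r)\qquad\text{for all } n\ge 0 \text{ and all } j \text{ with } k^{j-1}>r. \tag{2}$$

In particular, $F_r(0)=f(r)$ and $F_1(n)=f(k^2n+1)$.

**Step 2: repeating a prefix.** Let

$$w=1+k^2+k^4+\dots+k^{2e-2}.$$

Say that $r$ *begins with $w$* if $r=k^iw+s$ for some $i\ge0$ and $0\le s<k^i$. We claim that

$$F_r(w)=f(r)\qquad\text{if $r$ begins with $w$.} \tag{3}$$

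For $(Tg)(n)=g(k^2n+1)$ we have $(T^eg)(n)=g(k^{2e}n+w)$. So (1), evaluated at $n=0$, gives $g(k^{2e}w+w)=g(w)$ for all $g\in\mathcal K$. With $g(n)=f(k^in+s)$, this reads

$$f(k^{i+2e}w+r)=f(r).$$

Since $r<k^i(w+1)\le k^{i+2e-1}$, the left side is $F_r(w)$ by (2).

**Step 3: scaling.** Taking $j$ large in (2) and using complete multiplicativity, we get

$$F_{ur}(un)=f(u)F_r(n)\qquad(u,r\in\mathbb N,\ n\ge0). \tag{4}$$

For $u\in S$, define $T_u:\mathcal K\to\mathcal K$ as follows. Let $T_ug$ be the sequence $n\mapsto g(un)/f(u)$ if that sequence lies in $\mathcal K$, and let $T_ug=g$ otherwise. By (4), $T_uF_{ur}=F_r$ for every $r$. Hence (1) gives

$$F_{u^e}=T_u^{e}F_{u^{2e}}=T_u^{2e}F_{u^{2e}}=F_1\qquad(u\in S). \tag{5}$$

**Step 4: the key identity.** Put $M=k^2w$. We claim that

$$f(Mm+1)=1\qquad\text{for all }m\in S. \tag{6}$$

An integer $r\ge w$ begins with $w$ exactly when $\log_k r$ lies in $[\log_kw,\log_k(w+1))$ modulo $1$. Since $\log_kt$ is irrational, (D) gives $j\in\mathbb N$ such that $r=m^{e-1}t^{ej}$ begins with $w$. As $mr=(mt^j)^e$, we have $F_{mr}=F_1$ by (5). Using (4) and then (3), we find

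$$F_1(mw)=F_{mr}(mw)=f(m)F_r(w)=f(m)f(r)=F_{mr}(0)=F_1(0)=1. \tag{7}$$

The left side is $f(Mm+1)$, which proves (6).

**Step 5: the character.** By (6), $S$ is closed under the map $A(x)=Mx+1$. It contains $A(0)=1$, so it contains every iterate $A^j(0)$ with $j\ge1$. If $(n,M)=1$, then $A$ permutes $\mathbb Z/n\mathbb Z$, so $n$ divides one of these iterates. Thus $S$ contains every positive integer coprime to $M$. Applying (6) to all $m\equiv1\pmod M$ now gives

$$f(x)=1\qquad\text{for all positive } x\equiv M+1\pmod{M^2}. \tag{8}$$

Given $a$ coprime to $M$, choose $c\in\mathbb N$ with $ac\equiv M+1\pmod{M^2}$. By (8), $f(b)f(c)=1$ for every positive $b\equiv a\pmod {M^2}$. So $f$ is constant and nonzero on each reduced residue class modulo $Q=M^2$. Being completely multiplicative, it agrees on these classes with a Dirichlet character modulo $Q$. ∎

## 3. Supplement: general multiplicative functions

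In [KK1] it is stated that, under unproved hypotheses, the word "completely" can be removed. This was done unconditionally in [KK2, K], using [EK]. The method above gives an elementary proof of that result too.

**Theorem 2** ([KK2], [K]). *Let $f:\mathbb N\to\mathbb C$ be multiplicative and $q$-automatic. Suppose that for infinitely many primes $p$ there is $a\ge1$ with $f(p^a)\ne0$. Then there are an integer $Q\ge 1$ and a Dirichlet character $\chi$ modulo $Q$ such that $f(n)=\chi(n)$ whenever $(n,Q)=1$.*

If the last hypothesis fails, then $f(p)=0$ for all large $p$. So Theorem 2 implies the Bell–Bruin–Coons conjecture.

The proof replaces the powers in Section 2 by products of coprime integers that act in the same way on $\mathcal K$. Two devices come from Konieczny's sparse case [K]: dividing out the fixed factor of a pumped integer in (b), and covering all residue classes to find an exact divisor in (d).

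*Proof.* Define $S$, $e$ and $k$ as before. Again $f(1)=1$. Steps 1 and 2 did not use multiplicativity. Moreover, (1) holds with any positive multiple $E$ of $e$ in place of $e$. So, with $k$ unchanged, (3) holds for $w=1+k^2+\dots+k^{2E-2}$. We choose $E$ in (c).

**(a) Scaling.** Identity (4) remains true when $(u,(k-1)r)=1$. By removing the prime-power factors of $u$ one at a time, it suffices to check this when $u$ is a power of a prime $p$. Since

$$k(k^jn+r)-(k^{j+1}n+r)=(k-1)r,$$

the prime $p$ cannot divide $k^jn+r$ for two consecutive values of $j$. Choosing a large $j$ with $p\nmid k^jn+r$ in (2) proves (4).

For $u\in S$, define $T_u$ as in Step 3 and call it the *type* of $u$. Then $T_uF_{ur}=F_r$ whenever $(u,(k-1)r)=1$. There are finitely many types. Call a type *rare* if, for some $N\in\mathbb N$, no element of that type is coprime to $N$. Let $P$ be the product of $k-1$ and one such $N$ for each rare type, and put

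$$S'=\{u\in S:(u,P)=1\}.$$

No element of $S'$ has a rare type. So for every $u\in S'$ there is an element of $S'$ of the same type that is coprime to any prescribed positive integer.

Suppose that $u_1,\dots,u_e\in S'$ have a common type $T$, and that $u_1,\dots,u_e,r$ are pairwise coprime. Extend the list to $u_1,\dots,u_{2e}$ with the same properties. Then (1) gives the following substitute for (5):

$$F_{u_1\cdots u_er}=T^eF_{u_1\cdots u_{2e}r}=T^{2e}F_{u_1\cdots u_{2e}r}=F_r. \tag{9}$$

**(b) A substitute for $t$.** By hypothesis, some reduced class modulo $k^2$ contains infinitely many pairwise coprime prime powers belonging to $S$. The product of $\varphi(k^2)$ of them is an element $s>1$ of $S$ with $s\equiv1\pmod{k^2}$. Put

$$t_j=\frac{k^{j!}(s-1)+1}{s}=1+(s-1)\,\frac{k^{j!}-1}{s}.$$

For large $j$, this is an integer congruent to $1$ modulo $k$. For each fixed prime $p\nmid k$ and all large $j$, we have $sp\mid k^{j!}-1$, and so $t_j\equiv1\pmod p$. Thus $t_j$ is coprime to any prescribed positive integer once $j$ is large.

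By (2) with $r=1$, we have $f(st_j)=f(s)\ne0$. Hence $t_j\in S'$ for large $j$. Passing to a subsequence, we may assume that the $t_j$ are pairwise coprime elements of $S'$ of a single type.

We have $t_j\to\infty$, and $\log_kt_j$ tends modulo $1$ to $\theta=\log_k(1-1/s)$. This number is irrational. Indeed, $\theta=-a/b$ with $a,b\in\mathbb N$ would give $s^b=k^a(s-1)^b$, which is impossible modulo $k$.

**(c) The key identity.** Take $E=e\cdot P!$, with the corresponding $w$, and put $M=k^2w$. Every prime $p\mid P$ divides $M$. This is clear if $p\mid k$. Otherwise $x\mapsto k^2x+1$ permutes $\mathbb Z/p\mathbb Z$, so its $E$-th iterate is the identity. That iterate sends $0$ to $w$, so $p\mid w$.

Let $m\in S'$. Choose $m_2,\dots,m_e\in S'$ of the same type as $m$, with $m,m_2,\dots,m_e$ pairwise coprime. By (D), there is $h\in\mathbb N$ such that

$$\log_k(m_2\cdots m_e)+eh\theta\ \in\ \bigl(\log_kw,\ \log_k(w+1)\bigr)\pmod 1.$$

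Let $r$ be the product of $m_2\cdots m_e$ and $eh$ distinct terms $t_j$. If their indices are large enough, these terms are coprime to $mm_2\cdots m_e$, and $r$ begins with $w$. Applying (9) $h+1$ times gives $F_{mr}=F_1$. Since $(m,(k-1)r)=1$, the computation (7) is valid and gives $F_1(mw)=1$. By (2),

$$f(Mm+1)=f(kMm+1)=1\qquad(m\in S'). \tag{10}$$

**(d) The character.** The set $S'$ contains $1$. By (10), and because every prime factor of $P$ divides $M$, it is closed under $A(x)=Mx+1$ and $B(x)=kMx+1$.

Let $(n,M)=1$. The maps $A$ and $B$ permute the finite set $\mathbb Z/n^2\mathbb Z$, so the image of $S'$ in this set is invariant under the group they generate. That group contains the translation

$$BA^{-1}B^{-1}A:\ x\mapsto x-(k-1).$$

Since $k-1$ divides $P$, it is coprime to $n$. Therefore $S'$ meets every class modulo $n^2$. Take $m\in S'$ with $m\equiv n\pmod{n^2}$. Then $n$ and $m/n$ are coprime, so $f(n)f(m/n)=f(m)\neq0$. Thus $S'$ contains every positive integer coprime to $M$, and (10) gives (8).

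Finally, let $a\equiv b\pmod{M^2}$ be positive and coprime to $M$. By the Chinese remainder theorem, choose $c\in\mathbb N$ coprime to $ab$ with $ac\equiv M+1\pmod{M^2}$. By (8), $f(a)f(c)=f(b)f(c)=1$. So $f$ induces a map $(\mathbb Z/M^2\mathbb Z)^\times\to\mathbb C^\times$. This map is a homomorphism, because any two reduced classes have coprime representatives. Take $Q=M^2$. ∎

## References

[AG] J.-P. Allouche and L. Goldmakher, *Mock characters and the Kronecker symbol*, J. Number Theory 192 (2018), 356–372.

[BBC] J. P. Bell, N. Bruin and M. Coons, *Transcendence of generating functions whose coefficients are multiplicative*, Trans. Amer. Math. Soc. 364 (2012), 933–959.

[BS] J. Bell and D. Smertnig, *Mahler series with multiplicative coefficient sequences*, arXiv:2603.23456 (2026).

[EK] P. D. T. A. Elliott and J. Kish, *Harmonic analysis on the positive rationals. Determination of the group generated by the ratios $(an+b)/(An+B)$*, Mathematika 63 (2017), 919–943.

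[FH] N. Frantzikinakis and B. Host, *Furstenberg systems of bounded multiplicative functions and applications*, Int. Math. Res. Not. IMRN (2021).

[HB] D. R. Heath-Brown, *Artin's conjecture for primitive roots*, Quart. J. Math. Oxford (2) 37 (1986), 27–38.

[KK1] O. Klurman and P. Kurlberg, *A note on multiplicative automatic sequences*, C. R. Math. Acad. Sci. Paris 357 (2019), 752–755; arXiv:1904.04337.

[KK2] O. Klurman and P. Kurlberg, *A note on multiplicative automatic sequences, II*, Bull. Lond. Math. Soc. 52 (2020); arXiv:1905.10897.

[K] J. Konieczny, *On multiplicative automatic sequences*, Bull. Lond. Math. Soc. 52 (2020); arXiv:1905.11981.

[KLM] J. Konieczny, M. Lemańczyk and C. Müllner, *Multiplicative automatic sequences*, Math. Z. 300 (2022), 1297–1318.

[L] S. Li, *On completely multiplicative automatic sequences*, J. Number Theory 213 (2020), 388–399; arXiv:1903.04385.

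[SP] J.-C. Schlage-Puchta, *Completely multiplicative automatic functions*, Integers 11 (2011), A31.

[T] T. Tao, *The logarithmically averaged Chowla and Elliott conjectures for two-point correlations*, Forum Math. Pi 4 (2016), e8.
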